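\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\zb}{\bar{z}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\begin{document}

\begin{center}
{\Large\bf Widths of Bound Unstable Fermions beyond Time Dilatation:
Toponium and the Muonic Atom}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
\noindent
The width of a weakly bound system of unstable fermions is determined through fourth order in the binding coupling. It is the sum of two terms. One is the derivative of the stable energy level with respect to the constituent mass, and contains time dilatation. The other is the expectation value of a potential built from absorptive form factors. For toponium we obtain the $O(\alpha_s^4\Gamma_t)$ correction to every level. For a muon in the ground state of a point nucleus we go one order further and find, for a massless electron,
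\[
\frac{\Gamma}{\Gamma_0}=1-\frac{(Z\alpha)^2}{2}
+\Big(32\ln 2Z\alpha+\frac{255}{8}\Big)(Z\alpha)^4
-\Big(\frac{4096}{15\pi}+12\pi\Big)(Z\alpha)^5+\dots
\]
There is no cubic term. The formula accounts for the deviations from time dilatation found in recent partial wave calculations.

\bigskip\bigskip

1. The threshold enhancement seen in top pair production at the LHC has revived interest in toponium \cite{BB}. Kummer and M\"odritsch \cite{KM} showed by means of a Ward identity that weak binding changes the width $\Gamma$ of any constituent fermion by $-\Gamma\langle\vec p^{\,2}\rangle/2m^2$, which is just time dilatation. For the muonic atom this had been found by \"Uberall \cite{Ue}. Czarnecki, Lepage and Marciano \cite{CLM} rederived the result in nonrelativistic QED and listed the operators which enter next. Hoang and Rei{\ss}er \cite{HR} included it in the $t\bar t$ threshold cross section. To our knowledge the fourth order term for toponium has not been given.

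For the bound muon the analytic expansion has been carried to third order in $Z\alpha$ \cite{JOM}, and beyond that the rate is known numerically \cite{CDK,UNEN}. The calculation of ref.~\cite{CDK} lies distinctly below \"Uberall's formula, and the difference was ascribed to a negative $(Z\alpha)^3$ term. Czarnecki and Davydov \cite{CD} then reached fourth order in a model with scalar particles and a two body decay.

In this note we extend the theorem of ref.~\cite{KM} to fourth order, apply it to toponium and to the muon, and calculate the fifth order for the muon as well. Our tools come from the heavy quark expansion \cite{BUV}, where the leading term of a width is the scalar density $\bar QQ$, i.e.\ a mass derivative. That expansion has been applied to the nonrelativistic $B_c$ meson with model matrix elements \cite{Bc}. Its known coefficients \cite{GK,LT} will serve as checks of our form factors.

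\bigskip

2. Consider fermions with pole masses $m_1,m_2$, bound at leading order by $-\ab/r$, where $\ab=Z\alpha$ or $C_F\alpha_s$. We define the width $\Gamma_n$ of a level by the position $M_n-i\Gamma_n/2$ of its pole. The level is taken to be degenerate only in $j_z$, and we keep terms of first order in the weak coupling. For the moment all decay products are assumed to have energies of the order of the decaying mass.

The decay is then local on the scale of the bound state. It only adds imaginary parts to the coefficients of the nonrelativistic Lagrangian \cite{CLM,HR,CL}. For a constituent of mass $m$ and free width $\Gamma$,
\begin{align}
{\cal L}=\psi^\dagger\Big\{&iD_0-\hat m+\frac{\vec D^2}{2\hat m}+\frac{\vec D^4}{8\hat m^3}
+c_F\frac{g\,\vec\sigma\cdot\vec B}{2\hat m}+c_D\frac{g\,[\vec D\cdot\vec E]}{8\hat m^2}\nonumber\\
&+ic_S\frac{g\,\vec\sigma\cdot(\vec D\times\vec E-\vec E\times\vec D)}{8\hat m^2}\Big\}\psi .
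\label{L}
\end{align}
The free pole lies at $p^2=\hat m^2$, so the same $\hat m=m-i\Gamma/2$ occurs in all kinetic terms. Here $\Gamma$ includes all radiative corrections due to the binding gauge field. The potential $A_0$ appears only in $D_0$ and $\vec E$, which is the content of the Ward identity of ref.~\cite{KM}.

Write the on-shell vertex as $\gamma^\mu F_1+i\sigma^{\mu\nu}q_\nu F_2/2m$ and put $G_E=F_1+q^2F_2/4m^2$. The matching conditions are \cite{CL}
\begin{equation}
c_F=1+F_2(0),\qquad c_S=1+2F_2(0),\qquad c_D=1+8m^2G_E'(0).
\end{equation}
We parametrize the absorptive parts by
\begin{equation}
\Im F_2(0)=-\frac{\Gamma}{2m}f_M,\qquad
\Im G_E(q^2)=-\frac{\Gamma}{2m}f_E(t),\qquad t=\frac{q^2}{m^2}.
\label{fdef}
\end{equation}

The operators omitted from (\ref{L}) are of three kinds. Parity odd ones have no diagonal matrix elements. Bilinears of higher dimension, such as $\psi^\dagger\vec E^2\psi$, contribute $O(\ab^6\Gamma)$, apart from ultraviolet divergences which renormalize four-fermion operators. Four-fermion operators have matrix elements $|\psi(0)|^2\sim\ab^3$. Those generated by $k\geq2$ hard exchanges with the partner therefore contribute $O(\ab^{3+k}\Gamma)$, while a single exchange is already contained in the form factors. There remain contact processes such as annihilation, which must be examined for each system.

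The pole position is now the same analytic function of $\hat m,c_F,c_S,c_D$ as the energy level of the stable theory. This function varies with $\hat m$ on the scale $m$. Hence we may expand in $\Gamma/m$ even if $\Gamma$ is comparable to the binding energy. The coefficients $c_F,c_S,c_D$ first enter at order $m\ab^4$, through the Breit potential. This holds in QCD too, since the nonabelian $1/m$ potential involves only the kinetic operator \cite{BPSV}.

Varying the Breit potential according to (\ref{fdef}) for constituent 1 gives $-i\Gamma_1U_1/2m_1$, where $U_1=U_E+U_M$ and
\begin{align}
U_E(\vec Q)&=-\frac{4\pi\ab}{Q^2}\,f_E(-Q^2/m_1^2),\label{UE}\\
U_M(\vec r)&=f_M\ab\Big[\Big(\frac1{m_1^2}+\frac1{m_1m_2}\Big)\frac{\vec L\cdot\vec S_1}{r^3}
+\frac1{m_1m_2}\Big(\frac{8\pi}3\vec S_1\cdot\vec S_2\,\delta(\vec r)+\frac{S_{12}}{4r^3}\Big)\Big].
\label{UM}
\end{align}
Here $S_{12}=3(\vec\sigma_1\cdot\hat r)(\vec\sigma_2\cdot\hat r)-\vec\sigma_1\cdot\vec\sigma_2$. For hard decay products $U_E$ reduces to $4\pi\ab f_E'(0)\delta(\vec r)/m_1^2$. Adding the variation of the masses we obtain
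\begin{equation}
\Gamma_n=\sum_{i=1,2}\Gamma_i\Big[\frac{\partial M_n}{\partial m_i}+\frac{\langle U_i\rangle}{m_i}\Big].
\label{main}
\end{equation}
$M_n$ is the mass of the level for stable constituents, differentiated at fixed low energy coupling. The expectation value is taken with Coulomb wave functions.

By the Feynman--Hellmann theorem $\partial M_n/\partial m_i=1-\langle\vec p^{\,2}\rangle/2m_i^2+O(\ab^4)$, also when the static potential has loop corrections. This is the result of ref.~\cite{KM}, which is thus valid through third order.

\bigskip

3. For $t\to bW$ we neglect $m_b$, put $m=1$ and $V_{tb}=1$, and write $x=M_W^2/m^2$, $y=1-x$. In the Feynman gauge the $W$ and the Goldstone boson contribute with weights $2$ and $1/x$. With $\kappa=g_2^2/64\pi^2$ and $g_2$ the $SU(2)$ coupling, the parity even self energy has
\begin{equation}
\Im\Sigma=-\frac{\pi\kappa}2\Big(2+\frac1x\Big)\Big(1-\frac{x}{p^2}\Big)^2\slashed p,
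\qquad \Gamma_t=\pi\kappa\Big(2+\frac1x\Big)y^2
\label{Sig}
\end{equation}
at lowest order.

In the vertex graph the gluon couples only to the $b$ quark. We give the boson the Feynman parameter $z$ and the quark lines $\zb u$ and $\zb\bar u$, where $\zb=1-z$, $\bar u=1-u$ and $w=u\bar u$. Up to a real constant the parity even part is
\begin{gather}
\Lambda^\mu=\kappa\int_0^1\!du\int_0^1\!\zb\,dz\Big[-\Big(2+\frac1x\Big)\gamma^\mu\ln\Delta
+\frac{2N_V^\mu+N_S^\mu/x}{\Delta}\Big],\\
\Delta=z(z-y)-\zb^2wt-i0 .\nonumber
\end{gather}
Between on-shell spinors, and without terms odd in $u-\bar u$, the numerators are
\begin{align}
N_S^\mu&=(z\slashed p'+\zb\bar u\slashed q)\gamma^\mu(z\slashed p-\zb u\slashed q)
\to(z^2+\zb^2wt)\gamma^\mu+z\zb\,i\sigma^{\mu\nu}q_\nu,\nonumber\\
N_V^\mu&=(z\slashed p-\zb u\slashed q)\gamma^\mu(z\slashed p'+\zb\bar u\slashed q)
\to(z^2+\zb^2wt+zt)\gamma^\mu-z(1+z)\,i\sigma^{\mu\nu}q_\nu .
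\end{align}
At $q=0$ one finds $\Im\Lambda^\mu=\pi\kappa(2+1/x)(y^2/2+2xy)\gamma^\mu$, which is cancelled by the wave function renormalization following from (\ref{Sig}). Both numerators give the same contribution to $G_E$, so that
\begin{align}
f_E(t)&=-\frac2{y^2}\int du\,\zb\,dz\Big[\theta(-\Delta)+\Big(z^2+\zb^2wt+\frac{z\zb t}2\Big)\delta(\Delta)\Big]-(t=0),\label{fE}\\
f_M&=\frac4{(1+2x)y^2}\int\zb\,dz\,\big[2xz(1+z)-z\zb\big]\,\delta(\Delta)\Big|_{t=0}.
\end{align}

For small $t<0$ both zeros of $\Delta$ lie inside the interval. They tend to $z=0$ and $z=y$, and both must be kept. With $\int w\,du=1/6$, the slope of the integral in (\ref{fE}) is
\[
\int dz\Big[\Big(\frac{\zb^3}3+\frac{z\zb^2}2\Big)\delta(\Delta)-\frac{z^2\zb^3}6\,\delta'(\Delta)\Big]
=\frac{1+x^3}{3y}+\frac{x^2}2-\frac{x^2}2 ,
\]
and therefore
\begin{equation}
f_E'(0)=-\frac23\,\frac{1+x^3}{(1-x)^3},\qquad
f_M=\frac{4x^2(3-2x)}{(1+2x)(1-x)^2}.
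\label{ff}
\end{equation}

These values can be checked against the dilepton mass spectrum in $B\to X_u\ell\bar\nu$. In the notation of that problem, (\ref{L}) gives the relative coefficients $\frac32(1-f_M)$ for $\lambda_2$ and $2f_E'(0)-\frac12$ for $\rho_1$. Multiplied by the free spectrum $2y^2(1+2x)$ they become
\[
3(1-15x^2+10x^3)\qquad\mbox{and}\qquad\frac{37+24x+33x^2+10x^3}3-\frac{16}{1-x},
\]
in agreement with eq.~(5) of ref.~\cite{LT}.

Next we examine the contact terms. In a graph with one gluon and one $W$, the $W$ must return to the fermion line it left. Such a graph is a vertex correction to gluon exchange. In the $t$ channel it has just been counted, and in the $s$ channel it acts only on a color octet. Graphs with one gluon and one neutral boson have no singlet cut other than $t\bar t$. Thus no contact term contributes at $O(\alpha_s^4\Gamma_t)$.

We insert into (\ref{main}) the Coulomb values $|\psi(0)|^2=m^3\ab^3/8\pi n^3$ and $\langle r^{-3}\rangle=m^3\ab^3/[4n^3l(l+1)(2l+1)]$. For the level with quantum numbers $n,l,S,j$ this gives
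\begin{equation}
\Gamma_{nlSj}=\Gamma_t\Big[\frac{\partial M_{nlSj}}{\partial m}+\frac{\ab^4}{n^3}\,C_{lSj}\Big],
\label{top}
\end{equation}
where both masses are varied together and
\begin{equation}
C_{0SS}=f_E'(0)+\frac{2S(S+1)-3}6f_M,\qquad
C_{lSj}=\frac{f_M\,X}{2l(l+1)(2l+1)}\quad(l>0).
\end{equation}
The factor $X=\langle\vec L\cdot\vec S+S_{12}/4\rangle$ vanishes for $S=0$. For $S=1$ and $j=l+1,\,l,\,l-1$ it equals $l(4l+5)/(4l+6)$, $-1/2$ and $-(l+1)(4l-1)/(4l-2)$, respectively.

The masses $M_{nlSj}$ are known to the required order \cite{PY}. With $L=\ln(\mu/m\ab)$ and $\alpha_s=\alpha_s(\mu)$ for five flavors, the ground state has $M=2m-m\ab^2e(L)/4$, where \cite{PY,Ho}
\begin{align}
e(L)={}&1+\frac{\alpha_s}\pi\Big[\beta_0(L+1)+\frac{a_1}2\Big]
+\frac{\alpha_s^2}{\pi^2}\Big[\beta_0^2\Big(\frac34L^2+L+\frac{\zeta(3)}2+\frac{\pi^2}{24}+\frac14\Big)\nonumber\\
&+\frac{\beta_0a_1}2\Big(\frac32L+1\Big)+\frac{\beta_1}4(L+1)+\frac{a_1^2}{16}+\frac{a_2}8+\pi^2C_F(C_A+b_SC_F)\Big].
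\end{align}
The constants are $\beta_0=23/3$, $\beta_1=116/3$, $a_1=43/9$, $a_2=155.84$ and, for the triplet, $b_1=-1/48$. Subtracting the hyperfine splitting $m\ab^4/3$ gives $b_0=21/16$. Since $\partial L/\partial\ln m=-1$, eq.~(\ref{top}) becomes
\begin{equation}
\frac{\Gamma_{1S}}{2\Gamma_t}=1-\frac{\ab^2}8\big[e(L)-e'(L)\big]+\frac{\ab^4}2C_{0SS}.
\end{equation}

For $m=172.5$ GeV and $M_W=80.37$ GeV we have $f_E'(0)=-1.403$ and $f_M=0.550$. At $L=0$,
\begin{equation}
\frac{\Gamma_{1S}}{2\Gamma_t}=1-\frac{\ab^2}8\Big[1+2.39\,\frac{\alpha_s}\pi
+\Big\{\begin{array}{c}66.3+92.1\\89.7+117.8\end{array}\Big\}\frac{\alpha_s^2}{\pi^2}\Big]
\quad\mbox{for}\quad\Big\{\begin{array}{c}{}^3S_1\\{}^1S_0\end{array}\Big\}.
\end{equation}
In each sum the second and larger number comes from the form factors. With $\alpha_s=0.14$ the leading reduction of $0.44\%$ grows to $0.62\%$ for the triplet and $0.66\%$ for the singlet.

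The annihilation widths have to be added to this. They are of order $\alpha_s^5m$ for $t\bar t\to gg$ and of second order in the weak coupling for $t\bar t\to b\bar b,\,W^+W^-$, and can be numerically comparable to the fourth order term.

\bigskip

4. The derivation of (\ref{main}) did not refer to the top quark, but it did assume hard decay products. This fails for a decay like $\mu\to e\bar\nu\nu$. The neutrino pair acts as a vector boson whose squared mass $x$ is distributed with the weight $2y^2(1+2x)$. Averaging (\ref{ff}) gives $f_M=4$, but the average of $f_E'(0)$ diverges at $x=1$, where the electron is soft. We now remove the assumption, allowing $m_e$ to be of order $m\ab$ or smaller.

We separate momentum regions in the usual way \cite{BS}. If the electron has momentum of order $m\ab$, the neutrino pair is still hard. The decay is then described by local operators $\psi^\dagger\psi\,\bar ee$ with imaginary coefficients, with the electron line closed in the Coulomb field. The cut projects this line on positive energies by $(1+\mathrm{sgn}\,H)/2$, where $H$ is the Dirac Hamiltonian. The first term is local and gives scaleless integrals. The second is the ordinary closed fermion loop.

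With $k$ field insertions and $j$ additional derivatives, this loop contributes $O(\ab^{3+k+j}\Gamma)$. For $k=0$ it belongs to the free width. Through fourth order only $k=1$, $j=0$ is left. This term is part of the on-shell vertex, and is included by leaving $f_E$ unexpanded in (\ref{UE}).

To find $f_E$ we average (\ref{fE}) over $x$ at fixed $\epsilon=-t>0$, at first for $m_e=0$. The zero of $\Delta$ lies at $x_0=\zb-\eta$ with $\eta=\zb^2w\epsilon/z$. It is positive for $z>z_0=w\epsilon/(1+w\epsilon)$. Hence $f_E=-4[I(\epsilon)-I(0)]$ with
\begin{align}
I&=\int_0^1\!du\int_{z_0}^1\!\zb\,dz\Big[x_0+x_0^2+(1+2x_0)\Big(z-\eta-\frac{\zb\epsilon}2\Big)\Big]\nonumber\\
&=\int_0^1\!du\int_{z_0}^1\!\zb\,dz\Big[(1+2\zb-\zb^2)-\frac\epsilon2\zb(1+2\zb)-(4+2\zb-\zb\epsilon)\eta+3\eta^2\Big].
\end{align}
To first order in $\epsilon$, the four terms change the $z$ integral by
\[
-2w\epsilon,\qquad-\frac5{12}\epsilon,\qquad w\epsilon\Big(6\ln w\epsilon+\frac{23}2\Big),\qquad3w\epsilon .
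\]

An electron mass, $\rho=m_e^2/m^2$, adds $\zb\rho$ to $\Delta$ and $\rho\gamma^\mu$ to both numerators. The first change turns the logarithmic term into $6(w\epsilon+\rho)\ln(w\epsilon+\rho)$. The second adds $-6\rho\ln(w\epsilon+\rho)$. All other mass terms are independent of $\epsilon$ or of order $\rho\epsilon$, up to logarithms. To first order in $\epsilon$ and $\rho$, therefore,
\begin{equation}
f_E=-4\epsilon\Big[\frac53+6\int_0^1du\,w\ln(\rho+w\epsilon)\Big].
\label{fmu}
\end{equation}
Since $\int w\ln w\,du=-5/18$, this is simply $-4\epsilon\ln\epsilon$ for $\rho=0$. For $\epsilon\ll\rho$ it gives $2f_E'(0)-\frac12=\frac{77}6+8\ln\rho$, the Darwin coefficient of ref.~\cite{GK} for a light daughter.

We have thus obtained the following theorem. {\it Let two fermions be bound by a gauge interaction of strength $\ab\ll1$, and let one or both decay with an energy release of the order of their mass. To first order in the decay coupling the width of a level is given by (\ref{UE})--(\ref{main}), with an error $O(\ab^5\Gamma_i)$ up to logarithms. Contact processes in which the partner is absorbed, or exchanged with a decay product, are to be added separately.}

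\bigskip

5. Consider now a muon in the ground state of a static point nucleus, at leading order in $\alpha$ for fixed $\ab=Z\alpha$. This is the problem treated numerically in ref.~\cite{CDK}. We again put $m=1$ and denote the free width by $\Gamma_0$. The Dirac energy gives $\partial M/\partial m=\sqrt{1-\ab^2}$, and $U_M$ does not contribute.

The charge form factor of the state is $(1+Q^2/4\ab^2)^{-2}$, so that
\[
\big\langle\ln(Q^2+4\ab^2c^2)\big\rangle=\frac{2\ab^3}\pi\Big[\ln2\ab+\ln(1+c)+\frac1{1+c}\Big].
\]
With $c=\beta/\sqrt w$ and $\beta=\sqrt\rho/2\ab$, eqs.~(\ref{UE}) and (\ref{fmu}) yield
\begin{align}
\langle U_E\rangle&=32\ab^4(\ln2\ab+1)+h_e,\label{U4}\\
h_e&=192\ab^4\int_0^1du\,w\Big[\ln(1+c)-\frac c{1+c}\Big]\nonumber\\
&=24\rho\ab^2\Big[1-\frac{4\pi}3\beta-\beta^2\Big(6\ln\beta+\frac12\Big)+\dots\Big].\nonumber
\end{align}

The soft electron loop gives nothing at fifth order. For $k=2$, $j=0$ the vector current vanishes by Furry's theorem, and the axial current has no expectation value in a central electric field. For $k=1$, $j=1$ the operator would contain $\vec E$ and two gradients, and is odd under parity. A time derivative on the muon field costs $\ab^2$.

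What remains is $|\psi(0)|^2=\ab^3/\pi$ times the forward amplitude with two hard Coulomb photons, as for the $\alpha(Z\alpha)^5$ Lamb shift \cite{EGS}. Here $m_e$ may be neglected. Let $p=(1,\vec0)$, and let $k=(E,\vec k)$ be the momentum which the neutrinos leave to the electron line. We write $K=|\vec k|$, $D=k^2$ and $x=(p-k)^2=1-2E+D$.

The neutrino tensor is $(p-k)^\mu(p-k)^\nu-xg^{\mu\nu}$, and the Dirac equations turn its first term into two scalar vertices. The parity even part of the rate is then
\begin{equation}
\frac\Gamma{\Gamma_0}=-\frac8{\pi^2}\,\Im\!\!\int\limits_{E>0,\;E+K<1}\!\!d^4k\;
\big[\bar\Psi G\Psi-x\,\bar\Psi\gamma^\mu G\gamma_\mu\Psi\big].
\label{rate}
\end{equation}
$G$ is the electron propagator in the Coulomb field at $E+i0$, and the plane waves of the neutrino pair are understood. For a free muon the bracket is $(1+2x)E/D$, and the right hand side equals one.

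The photons carry the momenta $\pm\ell$, with $\ell=(0,\vec\ell\,)$ and $\lambda=\vec\ell^{\,2}$, and each supplies $-4\pi\ab/\lambda$. A photon on a muon leg multiplies the spinor by $-(2+\slashed\ell)/\lambda$. Two photons on the same leg give a scaleless integral. So does every term in which the propagator $1/D'$ is cancelled, where $D'=k'^2$ and $k'=k+\ell$.

Dropping such terms and writing $\{Y\}=\frac14\mathrm{tr}[(1+\gamma^0)Y]$, the numerators with two, one and no photons on the electron line are
\begin{align}
n_2&=\{\slashed k\gamma^0\slashed k'\gamma^0\slashed k\}=E(4E^2-2D-\lambda),\nonumber\\
n_1&=\{\slashed k\gamma^0\slashed k'(2+\slashed\ell)\}=\{\slashed k'\gamma^0\slashed k(2+\slashed\ell)\}=4E^2-D-ED-\lambda,\\
n_0&=\{(2+\slashed\ell)\slashed k'(2+\slashed\ell)\}=4E-2D+(E-2)\lambda .\nonumber
\end{align}
In each case the vector term in (\ref{rate}) is $2x$ times the scalar term. The bracket becomes
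\begin{equation}
16\pi\ab^5(1+2x)\int\frac{d^3\ell}{(2\pi)^3}\frac1{\lambda^2D'}
\Big[\frac{n_2}{D^2}-\frac{2n_1}{\lambda D}+\frac{n_0}{\lambda^2}\Big].
\label{hard}
\end{equation}

The power divergences at small momenta belong to the lower orders already counted. We remove them by the analytic regularization $\lambda^{-n}\to\lambda^{-\nu}$, $\nu=n-\delta$. Fourier transformation to position space gives
\begin{equation}
\int\frac{d^3\ell}{(2\pi)^3}\frac1{\lambda^\nu D'}=-\frac{i}{8\pi K}\frac{e^{-i\pi\delta}}{\cos\pi\delta}\,j_\nu,
\qquad j_\nu=\frac{(E-K)^{2-2\nu}-(E+K)^{2-2\nu}}{2\nu-2}.
\label{jn}
\end{equation}
At $\delta=0$, eq.~(\ref{hard}) contains the combination
\[
R=-\frac E{D^2}j_1+\frac{4E^3-2ED+2D}{D^2}j_2+\Big(3E-\frac{8E^2}D\Big)j_3+(4E-2D)j_4 .
\]
In the variables $a=E+K$ and $\xi=(E-K)/a$ we have $(1-\xi)R=P_3/a^3+P_4/a^4+P_5/a^5$, with
\begin{align}
P_3&=\tfrac12(\xi^{-2}-1)\ln\xi+\tfrac58(\xi^{-4}-\xi^{-2}-1+\xi^2),\nonumber\\
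P_4&=-\tfrac56\xi^{-5}-\tfrac16\xi^{-4}+\tfrac32\xi^{-3}-\tfrac12\xi^{-2}-\tfrac12\xi^{-1}+\tfrac32-\tfrac16\xi-\tfrac56\xi^2,\\
P_5&=\tfrac13(\xi^{-6}-\xi^{-4}-1+\xi^2).\nonumber
\end{align}
With the regulator understood, the coefficient of $\ab^5$ is
\begin{equation}
C_5=\frac{16}\pi\,\Re\int_0^1da\int_{-1}^1d\xi\,\big[3-2a(1+\xi)+2a^2\xi\big]
\Big(\frac{P_3}a+\frac{P_4}{a^2}+\frac{P_5}{a^3}\Big),
\label{C5}
\end{equation}
where the $\xi$ contour passes above the origin.

A term $a^{N-1}$ integrates to $1/(N+2\delta)$, so for $N\neq0$ we may put $\delta=0$. Writing $[F]=\Re\int d\xi\,F$, one finds
\[
[P_3]=[\xi P_5]=0,\qquad[\xi P_3]=\frac{\pi^2}4,\qquad[P_4]=-[\xi P_4]=\frac{32}9,\qquad[P_5]=-\frac{16}{45}.
\]
The terms $N=-2,-1,1,2$ then contribute to the integral in (\ref{C5})
\begin{equation}
\frac8{15}-\frac{512}{45}-\Big(\frac{64}9+\frac{\pi^2}2\Big)+\frac{\pi^2}4=-\frac{808}{45}-\frac{\pi^2}4 .
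\label{Nn}
\end{equation}

For $N=0$ we move the contour to the semicircle $\xi=e^{i\theta}$. There the function
\begin{align*}
h(\theta)&=\xi\,\big(3P_3-2(1+\xi)P_4+2\xi P_5\big)\\
&=3\theta\sin\theta+\tfrac{31}4(\cos3\theta-\cos\theta)+\tfrac{14}3\cos4\theta-\tfrac{20}3\cos2\theta+2
\end{align*}
is real, and so is the contribution of each $j_n$ to it. On the circle $j_\nu=-ia^{2-2\nu}\xi^{1-\nu}\sin[(\nu-1)\theta]/(\nu-1)$. By (\ref{jn}) the regulator therefore multiplies each contribution by $e^{i\delta(\theta-\pi)}$ and by a real factor $1+O(\delta)$. The pole in $\delta$ drops out of the real part, and we are left with
\begin{equation}
\lim_{\delta\to0}\frac1{2\delta}\Re\Big[-i\int_0^\pi d\theta\,h\,e^{i\delta(\theta-\pi)}\Big]
=\frac12\int_0^\pi d\theta\,(\theta-\pi)\,h=\frac89-\frac{\pi^2}2 .
\label{N0}
\end{equation}

The sum of (\ref{Nn}) and (\ref{N0}) is $-256/15-3\pi^2/4$, so that $C_5=-124.62$. Together with (\ref{U4}) the result is
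\begin{equation}
\frac\Gamma{\Gamma_0}=1-\frac{\ab^2}2+\Big(32\ln2\ab+\frac{255}8\Big)\ab^4
-\Big(\frac{4096}{15\pi}+12\pi\Big)\ab^5+h_e ,
\label{mu}
\end{equation}
with an error $O(\ab^6)$ up to logarithms.

The table shows $1-\ab^2/2-\Gamma/\Gamma_0$ in units of $10^{-6}$, as given by (\ref{mu}) and by Table I of ref.~\cite{CDK}.
\begin{center}
\begin{tabular}{l|rrrrrr}
$Z$&4&5&6&7&8&9\\\hline
order $\ab^4$&42.9&92.0&169.3&280.0&428.0&615.5\\
order $\ab^5$&2.6&8.1&20.1&43.3&84.5&152.3\\
$-h_e$&$-0.4$&$-0.6$&$-0.9$&$-1.2$&$-1.6$&$-2.1$\\\hline
sum&45.1&99.4&188.4&322.1&510.9&765.6\\
partial waves \cite{CDK}&45&99&188&322&506&757
\end{tabular}
\end{center}
All differences are below $10^{-5}$, and the uncertainty quoted in ref.~\cite{CDK} is $10^{-6}$ to $10^{-5}$. The fifth order is needed for this agreement. The deviation attributed there to a cubic term is thus a fourth order effect with a large logarithmic coefficient, together with its first correction.

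The scalar model of ref.~\cite{CD} provides a second test of the method. In that model the weight $(8/\pi)(1+2x)$ is replaced by $(2/\pi)\delta(x)$, and the square bracket in (\ref{hard}) by $4(E/D-1/\lambda)^2$. Eq.~(\ref{jn}) then gives the fifth order coefficient $16/3\pi-32/5\pi$. Its second term agrees with the value derived in ref.~\cite{CD} for an undistorted final state. Its first term corrects their Coulomb distortion $\frac43\ab^4$ to $1.346\,\ab^4$ for $Z=1$ and $1.358\,\ab^4$ for $Z=2$. Their numerical values are $1.346$ and $1.360$.

We conclude that time dilatation ceases to be the whole correction at fourth order. There the width begins to depend on the spin of the state and on the decay mechanism, and the latter enters only through $f_E$ and $f_M$. For a real muonic atom the nuclear size, recoil and vacuum polarization must still be included. Through fourth order this can be done with (\ref{main}). For example, the level shift $\frac23\ab^4m^3r_N^2$ due to a charge radius $r_N$ adds $2\ab^4m^2r_N^2$ to (\ref{mu}). We have obtained the fifth order only for the point nucleus, and for toponium it remains open.

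\end{document}
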